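\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\area}{\operatorname{area}}
\newcommand{\dinv}{\operatorname{dinv}}
\newcommand{\tdinv}{\operatorname{tdinv}}
\newcommand{\pdinv}{\operatorname{pdinv}}
\newcommand{\maxtdinv}{\operatorname{maxtdinv}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\touch}{\operatorname{touch}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\leg}{\operatorname{leg}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\Pref}{\mathrm{Pr}}
\newcommand{\W}{\mathcal W}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
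\newtheorem{example}[theorem]{Example}

\title{A short proof of the $(km,kn)$-square paths theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 05A19, 05A30.}
\keywords{Square paths theorem, preference functions, elliptic Hall algebra, cycle lemma}

\begin{document}

\begin{abstract}
The $(km,kn)$-square paths theorem of Qiu and Zhang writes
$(-1)^{k-1}\frac{[km]_q}{[k]_q}p_k[-MX^{m,n}]\cdot1$ as the generating
function of $(km,kn)$-preference functions by area and dinv. They derive it
from Mellit's compositional shuffle theorem by way of row strict tableaux and
a weighted count of spanning trees. We give a shorter derivation that needs
neither. A preference function is recorded as a closed walk on the line with
two kinds of steps. Among the walks with prescribed steps and starting point,
those with a given first step, or a given last step, carry an explicit
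fraction of the total weight. The theorem follows by moving the first step of
a walk to its end.
\end{abstract}

\maketitle

\section{Introduction}

Many identities of $q,t$-combinatorics describe the \emph{nabla operator}
$\nabla$ of Bergeron and Garsia~\cite{BG99}, whose eigenfunctions are the
modified Macdonald polynomials. The basic example is $\nabla e_n$, which
Haiman~\cite{Hai02} showed to be the bigraded Frobenius characteristic of the
diagonal harmonics. Haglund, Haiman, Loehr, Remmel, and
Ulyanov~\cite{HHLRU05} predicted its expansion over parking functions. This
is now the \emph{shuffle theorem}, obtained by Carlsson and
Mellit~\cite{CM18} in the compositional form due to Haglund, Morse, and
Zabrocki~\cite{HMZ12}.

For paths in a $km\times kn$ rectangle with $m$ and $n$ coprime, the role of
$\nabla f$ is played by a symmetric function $f[-MX^{m,n}]\cdot1$ that comes
from the elliptic Hall algebra. Building on work of Gorsky and
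Negu\c{t}~\cite{GN15}, Bergeron, Garsia, Leven, and Xin~\cite{BGLX16} stated
the compositional conjecture in this setting, and Mellit~\cite{Mel21}
settled it.

Power sums appear when the paths are allowed to cross the diagonal. The first
such formula, the \emph{square paths theorem}, goes back to a conjecture of
Loehr and Warrington~\cite{LW07}.

\begin{theorem}[{Sergel~\cite[Theorem~4.5]{Ser17}}]
If $k\geq1$, then
\[
(-1)^{k-1}\nabla p_k=\sum_{\pi\in\Pref_{k,k}}q^{\dinv(\pi)}t^{\area(\pi)}x_\pi.
\]
\end{theorem}

Iraci, Pagaria, Paolini, and Vanden
Wyngaerd~\cite[Conjecture~4.2 and Theorem~6.1]{IPPVW23} proposed a
rectangular version and proved the case $k=1$ by rotating paths. Qiu and
Zhang~\cite[Theorem~1.2]{QZ26} corrected a sign and proved the general case.
The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[= Theorem~\ref{thmpk}]\label{thmmain}
Let $k,m,n\geq1$, with $m$ and $n$ coprime. Then
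\[
(-1)^{k-1}\frac{[km]_q}{[k]_q}\,p_k[-MX^{m,n}]\cdot1
=\sum_{\pi\in\Pref_{km,kn}}q^{\dinv(\pi)}t^{\area(\pi)}x_\pi.
\]
\end{theorem}

We also recover their refinement~\cite[Theorem~1.3]{QZ26}.

\begin{theorem}[= Theorem~\ref{thmPr}]
If moreover $1\leq\ell\leq k$, then
\[
\frac{[km]_q}{[\ell]_q}E_{k,\ell}[-MX^{m,n}]\cdot1
=\sum_{\substack{\pi\in\Pref_{km,kn}\\\touch(\pi)=\ell}}
q^{\dinv(\pi)}t^{\area(\pi)}x_\pi.
\]
\end{theorem}

As in \cite{Ser17,QZ26}, the compositional shuffle theorem reduces both
statements in a few lines to an identity between preference functions and
parking functions:
\[
[\ell]_q\sum_{\substack{\pi\in\Pref_{km,kn}\\\touch(\pi)=\ell}}
q^{\dinv(\pi)}t^{\area(\pi)}x_\pi
=[km]_q\sum_{\substack{\pi\in\PF_{km,kn}\\\touch(\pi)=\ell}}
q^{\dinv(\pi)}t^{\area(\pi)}x_\pi.
\tag{\ref{eqcomb}}
\]
To prove \eqref{eqcomb}, Qiu and Zhang pass from paths to the row strict
tableaux of Blasiak et al.~\cite{BHMPS23}, and then to closed walks on a
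two-dimensional set of states. They control dinv by a potential function and
a sequence of exchange moves. They then express the sum over walks by
weighted spanning trees, derive a recurrence for the dependence on the root,
exhibit a solution, and prove its uniqueness by a maximum principle.

Our proof compares the sums over walks without evaluating them. We record a
preference function as a closed walk on the line, and we fix the multiset of
its steps. Among the walks based at a given point, those that \emph{begin}
with a given step carry an explicit fraction of the total weight. By reversing
time, the same holds for those that \emph{end} with a given step
(Lemma~\ref{lemends}). Now a walk that begins with a step $z\to z'$ becomes a
walk that ends with it when this step is moved to the end, and dinv changes
by a known amount. This gives the ratio of the total weights at $z$ and $z'$,
and \eqref{eqcomb} follows. The tableaux, the trees, the recurrence, and the
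maximum principle are not needed, and one telescoping sum
(Lemma~\ref{lemtel}) replaces the potential function and the exchange moves.

Several ingredients come from earlier work. Scanning each column label by
label and grouping walks by their steps are ideas of Qiu and Zhang. Our
Proposition~\ref{propcode} is a form of
\cite[Propositions~3.5 and~4.7]{QZ26}, and Proposition~\ref{propcyc} at
integer heights is \cite[Proposition~4.9]{QZ26}; we give new proofs of both.
Reading dinv from the crossings of a path with diagonal lines is familiar
from Hicks and Leven~\cite{HL15} and Garsia and Xin~\cite{GX17}.
Lemma~\ref{lemfree} is the last exit argument behind the BEST
theorem~\cite{AEdB51}, which \cite{QZ26} also uses. Loehr and
Warrington~\cite{LW09} studied the arm-leg statistic of unlabeled paths
through Eulerian tours and inversions of arrival words. Statements close to
Lemma~\ref{lemtel} appear there, in Kim and Oh~\cite[Lemma~3.2]{KO26}, and in
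\cite[Proposition~4.12]{QZ26}. None of these results is assumed below. We use
without proof only Proposition~\ref{propHMZ} and Theorem~\ref{thmMellit}, on
which \cite{QZ26} also rests, and the classical count of binary words by
inversions.

Section~\ref{secprelim} contains the definitions and the quoted results.
Section~\ref{secwalk} turns preference functions into walks.
Section~\ref{secmain} reduces the theorems to a cycle lemma for walks and
then proves that lemma.

\section{Preliminaries}\label{secprelim}

Our notation agrees with \cite{QZ26}. The positive integers $k,m,n$ are
fixed, $m$ and $n$ are coprime, $[r]_q:=(1-q^r)/(1-q)$, and
$M:=(1-q)(1-t)$.

\subsection{Symmetric functions}

We work in the ring $\Lambda$ of symmetric functions in $x_1,x_2,\ldots$ over
$\mathbb Q(q,t)$. The symbols $e_r,h_r,p_r$ have their usual meaning, square
brackets denote plethystic substitution, and $X=x_1+x_2+\cdots$. The
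functions $E_{k,\ell}$ of Garsia and Haglund~\cite{GH02} are the coefficients
in the expansion
\begin{equation}\label{eqE}
e_k\left[X\frac{1-z}{1-q}\right]
=\sum_{\ell=1}^kE_{k,\ell}\prod_{i=1}^{\ell}\frac{1-zq^{i-1}}{1-q^i}.
\end{equation}
For $a\geq1$ and $f\in\Lambda$, let $C_af$ be the coefficient of $z^a$ in
\[
(-q)^{1-a}f\left[X-\frac{1-1/q}{z}\right]\sum_{r\geq0}h_rz^r.
\]
A composition $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ gives the symmetric
function $C_\alpha:=C_{\alpha_1}\cdots C_{\alpha_\ell}1$.

\begin{proposition}[{Haglund, Morse, and Zabrocki~\cite[Corollary~5.5]{HMZ12}}]\label{propHMZ}
The sum of $C_\alpha$ over the compositions $\alpha$ of $k$ with $\ell$ parts
is $E_{k,\ell}$.
\end{proposition}

\begin{proposition}[{Can and Loehr~\cite{CL06}}]\label{propCL}
We have
\[
\frac{(-1)^{k-1}p_k}{[k]_q}=\sum_{\ell=1}^k\frac{E_{k,\ell}}{[\ell]_q}.
\]
\end{proposition}

\begin{proof}
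Multiply \eqref{eqE} by $(1-q)/(1-z)$ and let $z\to1$. In the power sum
expansion of $e_k$, only the term $(-1)^{k-1}p_k/k$ contributes to the limit.
\end{proof}

\subsection{Combinatorial objects}\label{subseccomb}

Consider lattice paths with unit North and East steps that lead from $(0,0)$
to $(km,kn)$ and whose last step is East. The part of such a path with a
fixed abscissa $x$ is its \emph{column} $x$. A
\emph{$(km,kn)$-preference function} is such a path whose North steps carry
positive integer labels, strictly increasing upward in each column. The
\emph{rank} of a point $(x,y)$ is $my-nx$, and the rank of a step is that of
its starting point. A preference function is a \emph{parking function} if
none of its points has negative rank. The two sets are denoted by
$\Pref_{km,kn}$ and $\PF_{km,kn}$.

Let $\pi\in\Pref_{km,kn}$. Write $r_i$ and $w_i$ for the rank and the label
of its $i$th North step, so that $(r_i/n)_i$ is the area word of
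\cite{IPPVW23,QZ26}. Put $r_*:=\min_ir_i$ and
\[
x_\pi:=\prod_ix_{w_i},\qquad
\area(\pi):=\sum_i\left\lfloor\frac{r_i-r_*}{n}\right\rfloor,\qquad
\touch(\pi):=\#\{i:r_i=r_*\}.
\]
North steps of equal rank start at distinct ordinates that are congruent
modulo $n$, so $1\leq\touch(\pi)\leq k$. The lattice points of rank $0$ cut a
parking function into pieces of widths $\alpha_1m,\ldots,\alpha_\ell m$,
where $\ell=\touch(\pi)$, and we put
$\comp(\pi):=(\alpha_1,\ldots,\alpha_\ell)$.

For a cell $c$ of the rectangle that lies above $\pi$, let $\arm(c)$ and
$\leg(c)$ count the cells strictly between $c$ and the path, horizontally and
vertically. Then $\pdinv(\pi)$ is the number of such cells with
\begin{equation}\label{eqpdinv}
n\arm(c)\leq m(\leg(c)+1)\qquad\text{and}\qquad m\leg(c)<n(\arm(c)+1).
\end{equation}
A pair $(i,j)$ is an \emph{attack} if $i<j$ and $0\leq r_j-r_i<m$, or if
$i>j$ and $0<r_j-r_i\leq m$. Let $\maxtdinv(\pi)$ be the number of attacks,
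$\tdinv(\pi)$ the number of attacks with $w_i<w_j$, and $B(\pi)$ the number
of indices $i$ with $r_i+m<0$. Finally,
\[
\dinv(\pi):=\bigl(\pdinv(\pi)-B(\pi)\bigr)-\bigl(\maxtdinv(\pi)-\tdinv(\pi)\bigr).
\]

\begin{example}\label{expath}
Let $k=3$ and $m=n=1$, and let $\pi$ be the preference function on the left
of Figure~\ref{figwalk}. Its North steps have ranks $-1,-1,0$, so
$\area(\pi)=1$ and $\touch(\pi)=2$. The three shaded cells satisfy
\eqref{eqpdinv}, and $B(\pi)=0$. The only attack is $(1,2)$, and $w_1>w_2$.
Hence $\dinv(\pi)=3-1=2$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=7mm,y=7mm]
  \fill[blue!15] (0,0) rectangle (1,1);
  \fill[blue!15] (0,1) rectangle (2,2);
  \draw[step=1,gray!40,very thin] (0,0) grid (3,3);
  \draw[blue,dashed] (0,0)--(3,3);
  \draw[line width=1pt] (0,0)--(1,0)--(1,1)--(2,1)--(2,3)--(3,3);
  \foreach \x/\y/\z in {1.5/.5/2,2.5/1.5/1,2.5/2.5/3}
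    \node[font=\small,fill=white,inner sep=1pt] at (\x,\y) {$\z$};
  \begin{scope}[shift={(6,0)}]
    \draw[step=1,gray!40,very thin] (0,-1) grid (9,3);
    \draw[line width=1pt] (0,3)--(4,-1)--(5,1)--(6,0)--(7,2)--(8,1)--(9,3);
    \foreach \x/\y in {0/3,1/2,2/1,3/0,4/-1,5/1,6/0,7/2,8/1,9/3}
      \fill (\x,\y) circle (1.6pt);
    \node[font=\small,left] at (0,0) {$0$};
    \node[font=\small,left] at (0,3) {$1$};
    \foreach \x/\z in {0/0,1/0,2/0,3/0,4/1,5/0,6/1,7/0,8/1}
      \node[font=\small] at ({\x+.5},-1.5) {$\z$};
  \end{scope}
\end{tikzpicture}
\caption{A $(3,3)$-preference function, with its walk and word for $L=3$}\label{figwalk}
\end{figure}

\subsection{Schiffmann algebra}

The elliptic Hall algebra, or Schiffmann algebra~\cite{BS12}, contains a copy
$\Lambda(X^{m,n})$ of $\Lambda$, and $f[-MX^{m,n}]$ is the element of this
copy that corresponds to $f[-MX]$. The algebra acts on $\Lambda$ as in
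Blasiak et al.~\cite[Proposition~3.3.1]{BHMPS23}; for instance,
$f[-MX^{m,1}]\cdot1=\nabla^mf$. We need two facts about the map
$f\mapsto f[-MX^{m,n}]\cdot1$. The first is that it is linear over
$\mathbb Q(q,t)$. The second is the compositional $(km,kn)$-shuffle theorem;
see \cite[Remark~2.11]{DIIP26} for the translation of the operators of
\cite{BGLX16} into the present notation.

\begin{theorem}[{Mellit~\cite[Section~6]{Mel21}}]\label{thmMellit}
If $\alpha$ is a composition of $k$, then
\[
C_\alpha[-MX^{m,n}]\cdot1
=\sum_{\substack{\pi\in\PF_{km,kn}\\\comp(\pi)=\alpha}}
q^{\dinv(\pi)}t^{\area(\pi)}x_\pi.
\]
\end{theorem}

\section{Closed walks and \texorpdfstring{$(km,kn)$}{(km,kn)}-preference functions}\label{secwalk}

A preference function with labels at most $L$ is a list of $km$ subsets of
$\{1,\ldots,L\}$, and hence a binary word. We spread the drop in rank caused
by each East step evenly over the $L$ letters of its column. A single number
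then records both a rank and a label.

\subsection{The walk model}

Fix an integer $L>n$ coprime to $n$, and put $\delta:=n/L$ and $T:=kmL$. A
\emph{walk} is a sequence $\gamma=(z_0,\ldots,z_T)$ of rational numbers,
called \emph{heights}, such that $z_T=z_0$ and each step $z_{j-1}\to z_j$ is
\[
\text{an \emph{up step} }z\to z+m-\delta\qquad\text{or}\qquad
\text{a \emph{down step} }z\to z-\delta.
\]
The \emph{word} $b_1\cdots b_T$ of $\gamma$ has $b_j=1$ if the $j$th step is
up and $b_j=0$ if it is down. The condition $z_T=z_0$ says that the word
contains exactly $kn$ ones. Since $L$ is coprime to $n$,
\begin{equation}\label{eqcong}
z_i-z_j\in\mathbb Z\quad\Longleftrightarrow\quad i\equiv j\pmod L.
\end{equation}
The \emph{profile} of $\gamma$ is the multiset of its $T$ steps
$z_{j-1}\to z_j$. For $0\leq c\leq m$, put
\[
d_c(\gamma):=\#\{(i,j):i<j,\ b_i=0,\ b_j=1,\ z_{i-1}-z_{j-1}=c\}.
\]
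This counts the pairs formed by a down step and a later up step that starts
$c$ units lower. We define
\[
\dinv(\gamma):=d_1(\gamma)+\cdots+d_m(\gamma).
\]

\subsection{Connection with \texorpdfstring{$(km,kn)$}{(km,kn)}-preference functions}

\begin{definition}
Let $\pi\in\Pref_{km,kn}$ have labels at most $L$. Its walk $\gamma_\pi$
starts at $z_0=-r_*$. For $0\leq x<km$ and $1\leq a\leq L$, the letter
$b_{xL+a}$ is $1$ if and only if the label $a$ occurs in column $x$.
\end{definition}

Let $Q(x,a)$ be the point that $\pi$ reaches in column $x$ after the North
steps of that column with labels less than $a$. Its ordinate is the number of
ones among the first $xL+a-1$ letters, so
\begin{equation}\label{eqheight}
z_{xL+a-1}=\rank Q(x,a)-r_*-(a-1)\delta.
\end{equation}

\begin{proposition}\label{propcode}
The map $\pi\mapsto\gamma_\pi$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
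\item It is a bijection from the preference functions with labels at most $L$
onto the walks that start at an integer and whose least integer height is
$0$. Parking functions correspond to walks that start at $0$, and
$\touch(\pi)$ is the number of steps of $\gamma_\pi$ that leave $0$.
\item The profile of $\gamma_\pi$ determines $\area(\pi)$ and $x_\pi$.
\item We have $\dinv(\pi)=\dinv(\gamma_\pi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The label sets of the columns $0,\ldots,km-1$ determine $\pi$, and they
are arbitrary sets of total size $kn$. So each word with $kn$ ones arises
exactly once. At a point of $\pi$ of least rank, no East step starts and no
North step ends. Unless it is the endpoint, which has the same rank as the
origin, such a point therefore has the form $Q(x,1)$ and starts a North step.
Hence the least rank on $\pi$ is $r_*$, and exactly $\touch(\pi)$ of the
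points $Q(x,1)$ attain it. By \eqref{eqcong} and \eqref{eqheight}, the
integers among $z_0,\ldots,z_{T-1}$ are the numbers $\rank Q(x,1)-r_*$. Thus
$-r_*$ is the unique integer starting height that makes their minimum $0$,
and this minimum occurs $\touch(\pi)$ times. Also, $\pi$ is a parking
function if and only if $r_*=0$.

(b) The up steps correspond to the North steps. By \eqref{eqheight}, if an up
step leaves $z$, then the label of its North step is the unique
$a\in\{1,\ldots,L\}$ for which $z+(a-1)\delta$ is an integer, and this
integer is the rank of the North step minus $r_*$.

(c) Fix a North step $N$ of rank $r$ and label $a$ in column $x$. Let $\pi'$
be the part of $\pi$ before $N$, and let $S$ be the set of lattice points of
$\pi'$ with rank in $\{r+1,\ldots,r+m\}$. These points lie to the left of
column $x$. We compute the contribution to $\dinv(\pi)$ of the cells in the
row of $N$, of the term of $B(\pi)$ given by $N$, and of the attacks whose
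later step is $N$.

The row of $N$ has one cell $c$ above each East step of $\pi'$. That East
step has rank $\rho=r+n(\arm(c)+1)-m\leg(c)$, so \eqref{eqpdinv} reads
$r<\rho\leq r+m+n$. In other words, the East step either starts in $S$ or
crosses the rank $r+m+\frac12$ downward. The steps of $\pi'$ that cross this
rank upward are the North steps that start in $S$. As $\pi'$ runs from rank
$0$ to rank $r$, the downward crossings outnumber the upward ones by $1$ if
$r+m<0$, and by $0$ otherwise. The contribution to $\pdinv(\pi)-B(\pi)$ is
therefore the number of all steps that start in $S$, which is $|S|$.

An earlier North step, with label $a'$, forms an attack with $N$ if and only
if it ends in $S$ or starts in $S$. This attack counts toward
$\maxtdinv(\pi)-\tdinv(\pi)$ exactly when $a'\geq a$ in the first case and
$a'\leq a$ in the second. For each attack that counts, delete the
corresponding point from $S$. No point is deleted twice, because labels
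increase along a column. So the total contribution of $N$ is the number of
points that remain.

A point of $S$ remains if and only if, in its column, all labels below it are
less than $a$ and all labels above it are greater than $a$. This means that
it is $Q(x',a)$ for a column $x'<x$ without the label $a$. Put $i=x'L+a$ and
$j=xL+a$. By \eqref{eqcong} and \eqref{eqheight}, the remaining points
correspond in this way to all the indices $i<j$ with $b_i=0$ and
$z_{i-1}-z_{j-1}\in\{1,\ldots,m\}$. Summing over $N$ proves (c).
\end{proof}

\begin{example}\label{exwalk}
For $L=3$, the preference function of Example~\ref{expath} has the word
$000\,010\,101$ and the walk
$(1,\frac23,\frac13,0,-\frac13,\frac13,0,\frac23,\frac13,1)$, drawn in
Figure~\ref{figwalk}. The pairs counted by $\dinv=d_1$ are $(1,7)$ and
$(2,5)$.
\end{example}

\section{Main proof}\label{secmain}

Section~\ref{subsectouch} recalls the reduction to \eqref{eqcomb} used in
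\cite{Ser17,QZ26}. Section~\ref{subseccyc} derives \eqref{eqcomb} from a
cycle lemma, and Section~\ref{subsecproof} proves that lemma.

\subsection{A touch refinement}\label{subsectouch}

Summing Theorem~\ref{thmMellit} over the compositions with $\ell$ parts and
using Proposition~\ref{propHMZ}, we get
\begin{equation}\label{eqPF}
E_{k,\ell}[-MX^{m,n}]\cdot1
=\sum_{\substack{\pi\in\PF_{km,kn}\\\touch(\pi)=\ell}}
q^{\dinv(\pi)}t^{\area(\pi)}x_\pi.
\end{equation}

\begin{theorem}\label{thmPr}
If $1\leq\ell\leq k$, then
\[
\frac{[km]_q}{[\ell]_q}E_{k,\ell}[-MX^{m,n}]\cdot1
=\sum_{\substack{\pi\in\Pref_{km,kn}\\\touch(\pi)=\ell}}
q^{\dinv(\pi)}t^{\area(\pi)}x_\pi.
\]
\end{theorem}

In view of \eqref{eqPF}, what has to be shown is
\begin{equation}\label{eqcomb}
[\ell]_q\sum_{\substack{\pi\in\Pref_{km,kn}\\\touch(\pi)=\ell}}
q^{\dinv(\pi)}t^{\area(\pi)}x_\pi
=[km]_q\sum_{\substack{\pi\in\PF_{km,kn}\\\touch(\pi)=\ell}}
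q^{\dinv(\pi)}t^{\area(\pi)}x_\pi.
\end{equation}
Granting this for the moment, we obtain the main theorem.

\begin{theorem}\label{thmpk}
We have
\[
(-1)^{k-1}\frac{[km]_q}{[k]_q}\,p_k[-MX^{m,n}]\cdot1
=\sum_{\pi\in\Pref_{km,kn}}q^{\dinv(\pi)}t^{\area(\pi)}x_\pi.
\]
\end{theorem}

\begin{proof}
Add the identities of Theorem~\ref{thmPr} for $\ell=1,\ldots,k$, and simplify
the left side by linearity and Proposition~\ref{propCL}.
\end{proof}

\subsection{A cycle lemma for walks}\label{subseccyc}

Fix the profile of some walk. For $z\in\mathbb Q$, let $u(z)$ and $v(z)$ be
the numbers of its up steps and down steps that leave $z$, and put
\[
g(z):=u(z)+v(z),\qquad P(z):=g(z-1)+g(z-2)+\cdots.
\]
Since walks are closed, $g(z)$ is also the number of steps that enter $z$.
Let $\W(z)$ be the set of walks with this profile that start at $z$. The
\emph{weight} of a set of walks is the sum of $q^{\dinv(\gamma)}$ over its
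members, and $\Phi(z)$ denotes the weight of $\W(z)$.

\begin{proposition}\label{propcyc}
There is $\Psi\in\mathbb Q(q)$, depending only on the profile, such that
\[
\Phi(z)=q^{P(z)}[g(z)]_q\,\Psi\qquad\text{for all }z\in\mathbb Q.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmPr}]
Take the profile of $\gamma_\pi$ for some $\pi$ with labels at most $L$ and
$\touch(\pi)=\ell$. By Proposition~\ref{propcode}, the preference functions
with this profile correspond, with dinv preserved, to the walks in
$\W(0)\cup\W(1)\cup\cdots$, and the parking functions to those in $\W(0)$.
All of them have the same touch, area, and monomial. Here $P(0)=0$ and
$g(0)=\ell$, and $P(z)=km$ for large integers $z$ by \eqref{eqcong}. Since
$P(z+1)=P(z)+g(z)$, Proposition~\ref{propcyc} gives
\[
\Phi(0)=[\ell]_q\Psi,\qquad
\sum_{z=0}^\infty\Phi(z)
=\Psi\sum_{z=0}^\infty\frac{q^{P(z)}-q^{P(z+1)}}{1-q}=[km]_q\Psi.
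\]
Thus \eqref{eqcomb} holds for each profile separately, and hence for the
preference functions with labels at most $L$. As $L$ can be taken arbitrarily
large, \eqref{eqcomb} follows.
\end{proof}

\begin{example}
The profile of Example~\ref{exwalk} has $g(0)=2$ and $g(1)=1$. Six walks with
this profile start at an integer:
\[
\begin{array}{ccc|ccc}
\text{word}&z_0&\dinv&\text{word}&z_0&\dinv\\\hline
101\,000\,010&0&2&011\,000\,100&0&1\\
010\,101\,000&0&0&100\,011\,000&0&1\\
000\,010\,101&1&2&000\,100\,011&1&3
\end{array}
\]
So $\Phi(0)=[2]_q\Psi$ and $\Phi(1)=q^2\Psi$ with $\Psi=1+q$. Each half of
the table consists of rotations of one word, and neither half satisfies
$[2]_q\Phi(1)=q^2\Phi(0)$ by itself. Rotation alone, which suffices for
$k=1$, must therefore be combined with a second operation. This is provided
by Lemma~\ref{lemfree}.
\end{example}

\subsection{Proof of Proposition~\ref{propcyc}}\label{subsecproof}

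We keep the profile fixed. In the three lemmas, $z$ is a height with
$g(z)>0$.

\begin{lemma}\label{lemtel}
The statistics $\dinv+\,d_0$ and $\dinv-\,d_m$ are constant on $\W(z)$.
\end{lemma}

\begin{proof}
Let $0\leq c\leq m$, and let $f$ be the indicator function of
$\{c,c+m,c+2m,\ldots\}$. For a walk in $\W(z)$ and $1\leq i<j\leq T$, we have
$z_i-z_j=z_{i-1}-z_{j-1}+m(b_i-b_j)$. Hence
\[
f(z_{i-1}-z_{j-1})-f(z_i-z_j)=
\begin{cases}
1&\text{if }(b_i,b_j)=(0,1)\text{ and }z_{i-1}-z_{j-1}=c,\\
-1&\text{if }(b_i,b_j)=(1,0)\text{ and }z_{j-1}-z_{i-1}=m-c,\\
0&\text{otherwise.}
\end{cases}
\]
The first case occurs $d_c$ times, and the second occurs
$\sum_yu(y)v(y+m-c)-d_{m-c}$ times. When we sum over all $i<j$, only the
terms that involve $z_0$ or $z_T$ survive on the left. As $z_0=z_T=z$, we get
\[
\sum_yg(y)\bigl(f(z-y)-f(y-z)\bigr)=d_c+d_{m-c}-\sum_yu(y)v(y+m-c).
\]
So $d_c+d_{m-c}$ is constant on $\W(z)$. The lemma follows from
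\[
\dinv+\,d_0=\frac12\sum_{c=0}^m(d_c+d_{m-c}),\qquad
\dinv-\,d_m=\frac12\sum_{c=1}^{m-1}(d_c+d_{m-c}).\qedhere
\]
\end{proof}

The \emph{departure word} of a walk at a height $y$ lists, in order, the
letters of the steps that leave $y$. A walk in $\W(z)$ is recovered from its
departure words by starting at $z$ and always following the first unused
letter at the current height.

\begin{lemma}\label{lemfree}
Let $\gamma\in\W(z)$. Rearrange its departure word at $z$ in any way, and
keep its other departure words. The resulting words are the departure words
of a walk in $\W(z)$.
\end{lemma}

\begin{proof}
Start at $z$ and follow the new words for as long as possible. The profile
enters each height as often as it leaves it, so we can get stuck only at $z$.
At that moment the word at $z$ is used up, and the unused steps still enter
each height as often as they leave it.

Suppose that some letters are unused. They lie in unchanged words, so each of
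them marks a particular step of $\gamma$. Let $e$ be the last marked step of
$\gamma$, and let $y$ be the height that it enters. Then the word at $y$ has
an unused letter. Hence $y\neq z$, and the last letter of this word is
unused. Since $\gamma$ does not end at $y$, that letter marks a step later
than $e$, a contradiction.
\end{proof}

\begin{lemma}\label{lemends}
Suppose that $u$ up steps and $v$ down steps of the profile leave $z$. Then
the walks in $\W(z)$ that begin with a down step, and those that begin with
an up step, have the respective weights
\[
\frac{[v]_q}{[g(z)]_q}\,\Phi(z)\qquad\text{and}\qquad
\frac{q^v[u]_q}{[g(z)]_q}\,\Phi(z).
\]
The same holds with ``leave'' replaced by ``enter'' and ``begin'' by ``end''.
\end{lemma}

\begin{proof}
An \emph{inversion} of a binary word is a pair formed by a $1$ and a later
$0$. The departure words of a walk have $\sum_yu(y)v(y)-d_0$ inversions in
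all. By Lemma~\ref{lemtel}, this number differs from dinv by a constant on
$\W(z)$.

Group the walks of $\W(z)$ by their departure words at the heights other than
$z$. By Lemma~\ref{lemfree}, within one group the word at $z$ runs once
through all words with $u$ ones and $v$ zeros, and dinv is a constant plus
the number of inversions of this word. These words have the inversion
generating function $\qbin{u+v}{u}$ (see \cite[Proposition~1.7.1]{EC1}), and
those that begin with $0$ contribute
\[
\qbin{u+v-1}{u}=\frac{[v]_q}{[u+v]_q}\qbin{u+v}{u}.
\]
So in every group the walks that begin with a down step carry the fraction
$[v]_q/[u+v]_q$ of the weight. The others carry the remaining fraction
$q^v[u]_q/[u+v]_q$.

For the second statement, traverse all walks backward. The departure word at
$y$ becomes the \emph{arrival word}, which lists the letters of the steps
entering $y$ from last to first. Lemma~\ref{lemfree} holds for arrival words,
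with the same proof. A down step and an up step enter the same height exactly
when the up step starts $m$ units lower, so the arrival words have $d_m$
inversions in all. By Lemma~\ref{lemtel}, this number also differs from dinv
by a constant on $\W(z)$, and the preceding paragraph applies unchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propcyc}]
If $g(z)=0$, then $\Phi(z)=0$. For the other heights, define $\Psi(z)$ by
$\Phi(z)=q^{P(z)}[g(z)]_q\Psi(z)$. A walk with the given profile visits all
these heights, so it is enough to show that $\Psi(z')=\Psi(z)$ for every step
$z\to z'$ of the profile.

Counting the steps that enter $y-\delta$ gives $g(y-\delta)=u(y-m)+v(y)$ for
all $y$. Comparing with $g(y)=u(y)+v(y)$, we find
\begin{equation}\label{eqP}
P(z-\delta)=P(z)-\sum_{c=1}^mu(z-c),\qquad
P(z+m-\delta)=P(z)+\sum_{c=0}^{m-1}v(z+c).
\end{equation}
Moving the first step to the end is a bijection from the walks in $\W(z)$
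that begin with $z\to z'$ onto the walks in $\W(z')$ that end with $z\to z'$.
It changes the order of only those pairs of steps that contain the moved
step. Lemma~\ref{lemends} gives the weights of both sets.

Suppose that $z\to z'$ is a down step, so $z'=z-\delta$. The move lowers dinv
by $\sum_{c=1}^mu(z-c)$, which is $P(z)-P(z')$ by \eqref{eqP}. Since $v(z)$
down steps enter $z'$, we obtain
\[
q^{P(z')}[v(z)]_q\Psi(z')=q^{P(z')-P(z)}\cdot q^{P(z)}[v(z)]_q\Psi(z).
\]
As $v(z)>0$, this says that $\Psi(z')=\Psi(z)$.

Suppose that $z\to z'$ is an up step, so $z'=z+m-\delta$. The move raises
dinv by $\sum_{c=1}^mv(z+c)$, which is $P(z')+v(z+m)-P(z)-v(z)$ by
\eqref{eqP}. Since $u(z)$ up steps and $v(z+m)$ down steps enter $z'$, we
obtain
\[
q^{P(z')+v(z+m)}[u(z)]_q\Psi(z')
=q^{P(z')+v(z+m)-P(z)-v(z)}\cdot q^{P(z)+v(z)}[u(z)]_q\Psi(z).
\]
As $u(z)>0$, again $\Psi(z')=\Psi(z)$.
\end{proof}

\section*{Use of AI tools}
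The proof and the text were produced by an AI model. The examples were worked
out directly from the definitions, and no software checks were run.

\end{document}
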